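\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thmIntro}{Theorem}[section]
\newtheorem{corIntro}[thmIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{definit}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bb}[1]{[\![#1]\!]}
\newcommand{\ctens}{\mathbin{\widehat\otimes}}

\title{Gelfand--Kirillov dimension and soluble pro-$p$ groups of type $\FP_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $G$ a soluble pro-$p$ group whose mod $p$ cohomology is finite in every degree. Kropholler conjectured that $G$ has finite rank. We prove this, with no restriction on torsion, when $G$ has derived length at most three, and more generally when $G$ is metabelian-by-(finite rank). The proof shows that the Gelfand--Kirillov dimension of the homology of a suitable normal subgroup increases strictly with the degree, and it also gives information on groups of type $\FP_m$. In arbitrary derived length we deduce the conjecture from a published nonvanishing theorem of Corob Cook, which we quote but have not verified.
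\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Finite cohomology and finite rank}

Let $p$ be a prime. A pro-$p$ group $G$ is \emph{of type $\FP_m$} if $H^j(G,\F_p)$ is finite for $j\le m$, and \emph{of type $\FP_\infty$} if this holds for all $m$. It has \emph{finite rank} if its closed subgroups can be generated by a bounded number of elements. The groups of finite rank are exactly the $p$-adic analytic ones \cite{DDMS}, and they are of type $\FP_\infty$ by the work of Lazard \cite{Laz}. Free pro-$p$ groups show that the converse fails in general. Kropholler's conjecture, recorded in \cite[Open Question 6.12.1]{RZ}, is that the converse holds for soluble groups. It is modelled on his theorem that abstract soluble groups of type $\FP_\infty$ have finite virtual cohomological dimension \cite{Kro}.

For metabelian pro-$p$ groups there is a complete answer. Building on work of King \cite{King}, Kochloukova \cite{Koc} characterized the property $\FP_m$ by the finite generation of a completed tensor power of an abelian normal subgroup. Centre-by-metabelian groups are studied in \cite{KP}. In arbitrary derived length, Corob Cook \cite{CC} treats torsion-free groups by a profinite version of Kropholler's method. The case of groups with torsion is listed as open in \cite[\S 7]{KM}.

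Here we approach the conjecture through the dimension theory of Iwasawa algebras. Torsion is no obstacle to this method.

\subsection{The main results}

We write $Z_c(N)$ for the $c$-th term of the upper central series of $N$. A group is \emph{metanilpotent} if it has a nilpotent normal subgroup with nilpotent quotient.

\begin{thmIntro}[Theorem \ref{thm:main}]\label{intro:main}
Let $G$ be a pro-$p$ group and $N$ a closed normal subgroup such that $G/N$ is $p$-adic analytic of dimension $g$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $N/Z_c(N)$ is metabelian for some $c\ge0$;
\item[(ii)] $N$ is a metanilpotent torsion group.
\end{enumerate}
If $G$ is of type $\FP_{g+1}$, then $N$ is finitely generated. If $G$ is of type $\FP_\infty$, then $G$ has finite rank.
\end{thmIntro}

The degree $g+1$ cannot be lowered in general (Remark \ref{rem:sharp}). No splitting of the extensions is assumed. Taking for $N$ the derived subgroup, we obtain:

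\begin{corIntro}[Corollary \ref{cor:three}]
A soluble pro-$p$ group of type $\FP_\infty$ and derived length at most three has finite rank.
\end{corIntro}

Part of the argument applies to all pro-$p$ groups. Let $D_w(N)$ denote the $w$-th mod $p$ dimension subgroup of $N$.

\begin{thmIntro}[Corollary \ref{cor:general}]
Let $G$ be a pro-$p$ group of type $\FP_{g+1}$ and $N$ a closed normal subgroup such that $G/N$ is $p$-adic analytic of dimension $g$. Then every nilpotent closed normal subgroup of $N$ has finite image in $N/D_w(N)$ for every $w$.
\end{thmIntro}

We now turn to arbitrary derived length. The main theorem of \cite{CC} states that $H^n(G,R\bb G)\neq0$ for some $n$ whenever $G$ is of type $\FP_\infty$ over a profinite ring $R$ and lies in a certain class containing all soluble profinite groups. For $R=\F_p$ it includes the following assertion.
\begin{itemize}
\item[(CC)] If $G$ is a soluble pro-$p$ group of type $\FP_\infty$, then $H^n(G,\F_p\bb G)\ne0$ for some $n\ge0$.
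\end{itemize}
In \emph{loc.~cit.} finite rank is deduced for torsion-free groups. We remove that restriction.

\begin{thmIntro}[Theorem \ref{thm:all}]\label{intro:all}
Granting \textup{(CC)}, every soluble pro-$p$ group of type $\FP_\infty$ has finite rank.
\end{thmIntro}

We have not verified the proof of (CC), and our own attempt to reprove it by Kropholler's method stopped at abelian subgroups of infinite rank. We therefore use it only in Theorem \ref{intro:all}. Without it our arguments fall short of the full conjecture: they leave open the case of derived length four.

\subsection{The proof}

We outline the proof of Theorem \ref{intro:main}. Suppose that $N$ is not finitely generated.

\subsubsection{Dimensions and multiplicities}
For $j\le g+1$, the group $H_j(N,\F_p)$ is a finitely generated module over the Iwasawa algebra of $G/N$. It has a Gelfand--Kirillov dimension $d_j\le g$ and a multiplicity. We show that $d_{j+1}>d_j$ for $0\le j\le g$, which is absurd.

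To do so we construct a finite $N$-module $M$ with a trivial submodule $T$ which fills almost all of $M$, and yet induces the zero map $H_j(N,T)\to H_j(N,M)$. Then $H_{j+1}(N,M/T)$ surjects onto $H_j(N,\F_p)\otimes T$. Since $M/T$ is as small as we like compared with $T$, this rules out $d_{j+1}\le d_j$.

Counting arguments of this kind go back to the Golod--Shafarevich inequality, which Wilson \cite{Wil} applied to finitely presented soluble pro-$p$ groups. For graded modules over polynomial rings, related inequalities between Betti numbers come from Boij--S\"oderberg theory \cite{ES,Erm}.

\subsubsection{Test modules}
For an elementary abelian group we take a tensor product of many modules of Loewy length two, in disjoint sets of variables. The inclusion of its socle is a long composite of maps that vanish on homology in low degrees. The usual ``ghost lemma'' argument (compare \cite{Car}) carries this vanishing through group extensions, provided the relevant actions on homology are nilpotent.

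\subsubsection{The two cases}
Suppose for simplicity that $N$ is metabelian, with derived subgroup $B$. If $B$ has infinite image in some $N/D_w(N)$, we take the variables in $B$. Jennings' theorem lets us place the resulting $B$-module inside an $N$-module whose socle is still large. Otherwise $N/B$ acts on $B$ through a commutative noetherian ring. We can then take the variables in $N/B$, away from a finitely generated subgroup.

\subsection{Notation}

We put $\F=\F_p$. Subgroups, submodules and ideals are closed, maps are continuous, and generation is topological. Unless stated otherwise, an $N$-module is a profinite $\F\bb N$-module, and tensor products are over $\F$. We write $I_N$ for the augmentation ideal of $\F\bb N$ and $H_j(N)$ for $H_j(N,\F)$. The lower central series of $N$ is $(\gamma_i(N))_{i\ge1}$, and $N'$, $N''$ are the first two derived subgroups. For the homology of profinite groups and the Lyndon--Hochschild--Serre spectral sequence we refer to \cite{RZ}.

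\section{Preliminaries}

We recall the two filtrations on which the counting rests.

\subsection{Gelfand--Kirillov dimension and multiplicity}\label{sec:GK}

Let $Q$ be a uniform pro-$p$ group of dimension $g$. Put $\Lambda=\F\bb Q$ and $\m=I_Q$. The $\m$-adic graded ring of $\Lambda$ is a polynomial ring $\F[X_1,\dots,X_g]$, and the rings $\Lambda$ and $\Zp\bb Q$ are noetherian \cite[Ch.~7]{DDMS}.

For a nonzero finitely generated $\Lambda$-module $X$, the function $s\mapsto\dim_\F X/\m^sX$ is therefore polynomial for large $s$. We call its degree $d(X)\in\{0,\dots,g\}$ the \emph{Gelfand--Kirillov dimension} of $X$; it is the canonical dimension of \cite{AB}. We set $d(0)=-\infty$. For an integer $d\ge\max(d(X),0)$ define
\[
e_d(X)=\lim_{s\to\infty}s^{-d}\dim_\F X/\m^sX .
\]
This number is positive exactly when $d=d(X)$. It can be computed from any good filtration of $X$, so it is additive on short exact sequences of modules of dimension at most $d$.

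Let $Q_n=Q^{p^n}$, which is again uniform, and let $\Lambda_n=\F\bb{Q_n}$.

\begin{lem}\label{lem:restrict}
Restriction from $\Lambda$ to $\Lambda_n$ preserves $d(X)$ and multiplies $e_d(X)$ by $p^{nd}$.
\end{lem}

\begin{proof}
Put $\m_n=I_{Q_n}$. The graded ideal of $\m_n^s\Lambda$ contains $(X_1^{p^n},\dots,X_g^{p^n})^s$, and hence every monomial of degree at least $p^n(s+g)$. Therefore
\[
\m^{p^n(s+g)}\subseteq\m_n^s\Lambda\subseteq\m^{p^ns},
\]
and both assertions follow.
\end{proof}

\begin{lem}\label{lem:fg}
Let $G$ be a pro-$p$ group of type $\FP_m$ and $N$ a normal subgroup with $G/N=Q$. Then $H_j(N)$ is a finitely generated $\Lambda$-module for $j\le m$. If $m\ge1$, the torsion subgroup of $N/N'$ has finite exponent.
\end{lem}

\begin{proof}
The minimal free resolution of $\F$ over $\F\bb G$ is finitely generated in degrees at most $m$. Its $N$-coinvariants form a complex of $\Lambda$-modules computing $H_*(N)$, and $\Lambda$ is noetherian. This proves the first assertion. For $j=1$, Nakayama's lemma now shows that $N/N'$ is finitely generated over $\Zp\bb Q$. Its torsion subgroup is a submodule, so it is finitely generated and killed by a power of $p$.
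\end{proof}

\subsection{Dimension subgroups}\label{sec:jennings}

For a pro-$p$ group $N$ put
\[
D_w(N)=\prod_{ip^j\ge w}\gamma_i(N)^{p^j}.
\]
These subgroups are compatible with passage to quotients, and $D_w(N)/D_{w+1}(N)$ is a central elementary abelian subgroup of $N/D_{w+1}(N)$. If $N$ is nilpotent of finite exponent, then $D_w(N)=1$ for large $w$.

We use Jennings' theorem in the following form (\cite{Jen}, see also \cite[Ch.~11--12]{DDMS}). Let $P$ be a finite $p$-group. For each $w$ lift a basis of $D_w(P)/D_{w+1}(P)$ to $P$, and give the lifts weight $w$. List all the lifts as $x_1,\dots,x_s$ in order of increasing weight, with weights $w_1,\dots,w_s$. Give the monomial
\[
(x_1-1)^{a_1}\cdots(x_s-1)^{a_s},\qquad 0\le a_i<p,
\]
the weight $\sum_i a_iw_i$. Then, for every $h\ge0$, the monomials of weight at least $h$ form a basis of $I_P^h$.

\section{Maps that vanish on homology}

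In this section we produce explicit maps that vanish on homology in low degrees. We fix an integer $m\ge0$. A map of $F$-modules is called \emph{$m$-null over $F$} if it induces zero on $H_j(F,-)$ for all $j\le m$.

\subsection{Composites}

\begin{lem}\label{lem:compose}
Let $N$ be a pro-$p$ group.
\begin{enumerate}
\item[(i)] Let $F$ be a normal subgroup of $N$. A composite of $m+1$ maps of finite $N$-modules, each $m$-null over $F$, is $m$-null over $N$.
\item[(ii)] Let $f$ be a composite of $r$ maps of finite $N$-modules, each $m$-null over $N$. If $X$ is an $N$-module killed by $I_N^r$, then $\mathrm{id}_X\otimes f$ is $m$-null over $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each map is zero on the terms $E^2_{a,b}=H_a(N/F,H_b(F,-))$ with $b\le m$. For $j\le m$ it therefore lowers the associated filtration of $H_j(N,-)$, which has $j+1$ steps.

(ii) Write $f$ as $Y_0\to Y_1\to\cdots\to Y_r$. As $N$ acts trivially on $X/I_NX$, the first map remains $m$-null after tensoring with $X/I_NX$. So for $j\le m$ the image of $H_j(N,X\otimes Y_0)$ in $H_j(N,X\otimes Y_1)$ comes from $H_j(N,I_NX\otimes Y_1)$. We conclude by induction on $r$.
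\end{proof}

\subsection{A family of modules for elementary abelian groups}\label{sec:blocks}

Let $Z=Z_1\times\cdots\times Z_n$, where each $Z_i$ is elementary abelian of rank $D\ge1$. Define $Z$-modules $S\subseteq R$ by
\[
R=\bigotimes_{i=1}^n\F[Z_i]/I_{Z_i}^2,\qquad S=\bigotimes_{i=1}^nI_{Z_i}/I_{Z_i}^2 .
\]
The action on $S$ is trivial, and we have $\dim R=(D+1)^n$ and $\dim S=D^n$.

\begin{prop}\label{prop:blocks}
Let $F\to Z$ be a surjection of pro-$p$ groups with kernel $F_1$, and let $Y$ be a finite $F$-module. Assume that $I_F^r$ kills $H_j(F_1,Y)$ for $j\le m$, and that $n\ge r(m+1)^2$. Then $Y\otimes S\to Y\otimes R$ is $m$-null over $F$.
\end{prop}

\begin{proof}
We pass from $S$ to $R$ by enlarging the tensor factors $m+1$ at a time. The inclusion $I_{Z_i}/I_{Z_i}^2\subset\F[Z_i]/I_{Z_i}^2$ is zero on $H_0(Z_i,-)$. In a K\"unneth summand of total degree at most $m$, one of any $m+1$ given factors has degree $0$. Hence each of these steps is $m$-null over $Z$, and there are at least $r(m+1)$ of them.

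For each intermediate module $R'$ we have a spectral sequence, natural in $R'$,
\[
E^2_{a,b}=H_a\bigl(Z,H_b(F_1,Y)\otimes R'\bigr)\Longrightarrow H_{a+b}(F,Y\otimes R').
\]
By Lemma \ref{lem:compose}(ii), any $r$ consecutive steps induce zero on $E^2_{a,b}$ for $a+b\le m$. They therefore lower the filtration on the abutment in degrees at most $m$. After $m+1$ such groups of steps we obtain zero.
\end{proof}

\subsection{Nilpotent actions on homology}

\begin{lem}\label{lem:nilp}
Let $F$ be a pro-$p$ group and $F_1$ a normal subgroup.
\begin{enumerate}
\item[(i)] Let $C\subseteq F_1\cap Z_c(F)$ be normal in $F$. If $I_F^r$ kills $H_j(F_1/C)$ for $j\le m$, then $I_F^{r(m+1)^c}$ kills $H_j(F_1)$ for $j\le m$.
\item[(ii)] If $F$ is nilpotent of class at most $c$ and $Y$ is an $F$-module of finite dimension $\ell$, then $I_F^{\ell(m+1)^c}$ kills $H_j(F_1,Y)$ for $j\le m$.
\end{enumerate}
\end{lem}

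\begin{proof}
For (i), we filter $C$ by its intersections with the upper central series of $F$ and reduce to $c=1$. Then $H_j(F_1)$ has an $F$-stable filtration with $j+1$ steps, whose graded pieces are subquotients of the modules $H_a(F_1/C)\ctens H_b(C)$ with $a+b=j$. As $F$ acts trivially on $H_b(C)$, each piece is killed by $I_F^r$.

For (ii), we apply (i) with $C=F_1$ and $r=1$, and use a composition series of $Y$.
\end{proof}

\section{Construction of test modules}

In this section we construct the modules $T\subseteq M$ of the introduction. Only the group $N$ is involved.

\subsection{Nilpotent normal subgroups}

\begin{definit}
Let $N$ be a pro-$p$ group. An \emph{$\varepsilon$-pair} for $N$ is a finite $N$-module $M$ together with a nonzero submodule $T$ with trivial action, such that
\[
\dim M\le(1+\varepsilon)\dim T .
\]
We say that $N$ \emph{has enough test modules} if, for all $m\ge0$ and $\varepsilon>0$, there is an $\varepsilon$-pair such that $T\to M$ is $m$-null over $N$.
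\end{definit}

The next lemma is the central construction. It lets us use variables lying deep inside $N$, although the module $R$ of \S\ref{sec:blocks} need not extend to $N$.

\begin{lem}\label{lem:extend}
Let $N$ be a pro-$p$ group and $F\subseteq D_w(N)$ a subgroup with infinite image in $N/D_{w+1}(N)$. Let $n\ge1$ and $\varepsilon>0$. Then there exist an $\varepsilon$-pair $T\subseteq M$ for $N$ and a surjection $F\to Z=Z_1\times\cdots\times Z_n$ as in \S\ref{sec:blocks}, with the following property. As a map of $F$-modules, $T\to M$ factors as
\[
T\cong S^{\oplus t}\longrightarrow R^{\oplus t}\longrightarrow M
\]
for some $t\ge1$.
\end{lem}

\begin{proof}
Put $\delta=\varepsilon/2$ and choose $D$ so large that
\begin{equation}\label{eq:D}
\bigl((1+1/D)^n-1\bigr)(1+\delta)(1+1/\delta)^{nw}\le\delta .
\end{equation}
There is a finite quotient $P$ of $N/D_{w+1}(N)$ in which the image $Z$ of $F$ has order at least $p^{nD}$. The group $Z$ is central and elementary abelian. After dividing by a subgroup of $Z$, we may write $Z=Z_1\times\cdots\times Z_n$ with each $Z_i$ of rank $D$.

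We apply Jennings' theorem to $P$, choosing a basis of $D_w(P)$ which ends with bases of $Z_1,\dots,Z_n$. Each monomial then has the form $u\zeta$, where $\zeta$ involves only the basis elements of $Z$ and $u$ only the others. Let $u_i$ be the number of monomials $u$ of weight $i$. Put $U_i=u_0+\cdots+u_i$ and $U_{-1}=0$.

Let $h$ be the largest integer such that $u_h\ne0$ and $U_{h-1}\le\delta u_h$. It exists, because $0$ satisfies these conditions and $P$ is finite. For $i>h$ we have $u_i\le U_{i-1}/\delta$, that is, $U_i\le(1+1/\delta)U_{i-1}$. Hence
\begin{equation}\label{eq:U}
U_{h+nw}\le(1+1/\delta)^{nw}(1+\delta)u_h .
\end{equation}
The constant in \eqref{eq:U} does not depend on $P$, which is why $D$ could be chosen first.

Now define
\[
M=\F[P]\Big/\Bigl(I_P^{h+nw+1}+\sum_{i=1}^n\F[P]\,I_{Z_i}^2\Bigr).
\]
Each ideal in the denominator is spanned by monomials. So $M$ has as a basis the monomials $u\zeta$ of weight at most $h+nw$ in which $\zeta$ has degree at most one in each $Z_i$. Let $T$ be the span of those for which $u$ has weight $h$ and $\zeta$ has total degree $n$. They have weight $h+nw$, so $I_P$ kills $T$. Moreover $\dim T=u_hD^n$.

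We count the other basis elements. Those with $\deg\zeta=n$ number $U_{h-1}D^n\le\delta\dim T$. Those with $\deg\zeta<n$ number at most
\[
\bigl((D+1)^n-D^n\bigr)U_{h+nw}\le\delta\dim T,
\]
by \eqref{eq:D} and \eqref{eq:U}. Thus $T\subseteq M$ is an $\varepsilon$-pair.

Finally, $Z$ is central in $P$. So each monomial $u$ of weight $h$ gives a $Z$-linear map $R\to M$, $\zeta\mapsto u\zeta$. The sum of these $t=u_h$ maps identifies $S^{\oplus t}$ with $T$.
\end{proof}

\begin{prop}\label{prop:light}
Let $N$ be a pro-$p$ group with a nilpotent normal subgroup $F$ whose image in $N/D_{w+1}(N)$ is infinite for some $w\ge1$. Then $N$ has enough test modules.
\end{prop}

\begin{proof}
Take $w$ minimal. Then $F\cap D_w(N)$ is open in $F$, so we may assume that $F\subseteq D_w(N)$. Let $c$ be the class of $F$, and fix $m$ and $\varepsilon$.

We choose $\varepsilon$-pairs $T_i\subseteq M_i$ successively for $0\le i\le m$. Given the earlier ones, put $Y_i=M_0\otimes\cdots\otimes M_{i-1}$, with $Y_0=\F$, and apply Lemma \ref{lem:extend} with $n=(m+1)^{c+2}\dim Y_i$. By Lemma \ref{lem:nilp}(ii) and Proposition \ref{prop:blocks}, the map $Y_i\otimes T_i\to Y_i\otimes M_i$ is $m$-null over $F$. This remains true after tensoring with the trivial module $T_{i+1}\otimes\cdots\otimes T_m$.

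Consequently the inclusion
\[
T_0\otimes\cdots\otimes T_m\longrightarrow M_0\otimes\cdots\otimes M_m
\]
is a composite of $m+1$ maps of $N$-modules which are $m$-null over $F$. By Lemma \ref{lem:compose}(i) it is $m$-null over $N$. The ratio of the two dimensions is at most $(1+\varepsilon)^{m+1}$, which tends to $1$ with $\varepsilon\to0$.
\end{proof}

\subsection{Actions through noetherian rings}

Let $A$ be an abelian pro-$p$ group. We call an $A$-module $X$ \emph{small} if it is a profinite module over a commutative complete noetherian local $\F$-algebra $\cT$ with residue field $\F$, in such a way that $A$ acts through a homomorphism $A\to\cT^\times$. We write $\bigwedge^iX$ for the completed exterior power, and $\Gamma^iX\subseteq X^{\ctens i}$ for the submodule of symmetric tensors.

\begin{lem}\label{lem:small}
Let $X$ and $X'$ be small $A$-modules.
\begin{enumerate}
\item[(i)] The modules $X\ctens X'$, $\bigwedge^iX$ and $\Gamma^iX$ are small.
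\item[(ii)] There is a finitely generated subgroup $A_X\subseteq A$ such that $A$ acts trivially on $H_*(A^\circ,X)$ for every subgroup $A^\circ\subseteq A$ containing $A_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $X\ctens X'$ we use the ring $\cT\ctens\cT'$. For the other two we use the ring $\cT_i$ of invariants of the symmetric group in $\cT^{\ctens i}$, which contains the diagonal image of $A$.

This ring is noetherian. Indeed, let $t_1,\dots,t_s$ generate the maximal ideal of $\cT^{\ctens i}$. The coefficients of the polynomials $\prod_\sigma(z-\sigma t_l)$ generate a complete noetherian subalgebra of $\cT_i$ over which $\cT^{\ctens i}$ is finite.

The ring $\cT_i$ preserves $\Gamma^iX$. It also preserves the kernel of $X^{\ctens i}\to\bigwedge^iX$, which is the sum of the fixed subspaces of the transpositions.

(ii) The ideal of $\cT$ generated by the images of all $a-1$, $a\in A$, is generated by finitely many of them. Let $A_X$ be generated by the corresponding elements $a$. The ring $\cT$ acts on $H_*(A^\circ,X)$, and since $A$ is abelian it acts there through $\cT$. The elements of $A_X\subseteq A^\circ$ act trivially, so the whole ideal acts as zero.
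\end{proof}

\begin{prop}\label{prop:noeth}
Let $L$ be a pro-$p$ group with an abelian normal subgroup $B$ such that $A=L/B$ is abelian. Assume that $B$ is finitely generated over $\Zp\bb{A_0}$ for some finitely generated subgroup $A_0\subseteq A$. Then for each $m$ there are a finitely generated subgroup $A_1\subseteq A$ and an integer $r$ with the following property. If $L^\circ$ is the preimage of an open subgroup $A^\circ\subseteq A$ containing $A_1$, then $I_L^r$ kills $H_j(L^\circ)$ for $j\le m$.
\end{prop}

\begin{proof}
The image $\cT$ of $\Zp\bb A$ in $\mathrm{End}_{\Zp\bb{A_0}}(B)$ is finite over $\Zp\bb{A_0}$. It is therefore a commutative complete noetherian local ring with residue field $\F$. The torsion subgroup of $B$ has finite exponent. Hence $B$ has a finite filtration by $\cT$-submodules whose graded pieces $E_1,\dots,E_s$ are torsion-free or killed by $p$.

Let $E$ be one of these pieces and $V=E/pE$, which is a small $A$-module. Naturally in $E$, we have
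\[
H_b(E)\cong
\begin{cases}
\bigwedge^bV&\text{if $E$ is torsion-free,}\\
\bigoplus_{i+2l=b}\bigwedge^iV\ctens\Gamma^lV&\text{if $pE=0$ and $p>2$,}\\
\Gamma^bV&\text{if $pE=0$ and $p=2$.}
\end{cases}
\]
So $H_b(E)$ is small by Lemma \ref{lem:small}(i).

We apply the Lyndon--Hochschild--Serre spectral sequence $s$ times, starting at the bottom of the filtration of $B$. This gives an $L$-stable filtration of $H_j(L^\circ)$ whose graded pieces are subquotients of the modules
\begin{equation}\label{eq:pieces}
H_a\bigl(A^\circ,H_{b_1}(E_1)\ctens\cdots\ctens H_{b_s}(E_s)\bigr),\qquad a+b_1+\cdots+b_s=j,
\end{equation}
one for each tuple $(a,b_1,\dots,b_s)$. For $j\le m$ only finitely many coefficient modules $X$ occur in \eqref{eq:pieces}. They are small and independent of $A^\circ$. Let $A_1$ be generated by the corresponding subgroups $A_X$ of Lemma \ref{lem:small}(ii). Then $L$ acts trivially on all the modules \eqref{eq:pieces}, and we can take $r=(m+1)^s$.
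\end{proof}

\subsection{Two classes of soluble groups}

\begin{prop}\label{prop:metab}
Let $N$ be a pro-$p$ group which is not finitely generated. Assume that $N''\subseteq Z_c(N)$ for some $c$, and that the torsion subgroup of $N/N'$ has finite exponent. Then $N$ has enough test modules.
\end{prop}

\begin{proof}
Put $A=N/N'$, $B=N'/N''$, $\overline B=B/pB$ and $I=I_A$. The group $N'$ is nilpotent, because $N''\subseteq Z_c(N')$. We distinguish two cases.

\smallskip
\emph{Case 1: $\overline B/I^2\overline B$ is infinite.} The group $\overline N=N/(N')^p\gamma_4(N)$ has class at most three. Its derived subgroup $\overline N{}'$ is $\overline B/I^2\overline B$, which has exponent $p$. Choose $e\ge1$ such that $p^e$ kills the torsion of $A$, and put $q=p^{e+1}$.

The prime $p$ divides $\binom q2$ and $\binom q3$. By the Hall--Petrescu formula, $x\mapsto x^q$ is therefore an endomorphism of $\overline N$. Its image $K$ is a normal subgroup, and it meets $\overline N{}'$ trivially. Indeed, if $x^q\in\overline N{}'$, then the image of $x$ in $A$ is torsion, so $x^{p^e}\in\overline N{}'$ and $x^q=1$.

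Thus $N'$ has infinite image in $\overline N/K$. This group is nilpotent of finite exponent, so it is a quotient of $N/D_w(N)$ for large $w$. We conclude by Proposition \ref{prop:light}.

\smallskip
\emph{Case 2: $\overline B/I^2\overline B$ is finite.} An open subgroup of $A$ acts trivially on this module. Choose a finitely generated subgroup $A_0$ which, together with that open subgroup, generates $A$. Then
\[
I\overline B=I_{A_0}\overline B+I^2\overline B .
\]
So $X=\overline B/I_{A_0}\overline B$ satisfies $IX=I^2X$, and $IX=0$ by Nakayama's lemma. Hence $X=\overline B/I\overline B$ is finite. By Nakayama's lemma again, $B$ is finitely generated over $\Zp\bb{A_0}$.

Fix $m$ and $\varepsilon$. Proposition \ref{prop:noeth}, applied to $L=N/N''$, gives a subgroup $A_1$ and an integer $r$. Put $n=r(m+1)^{c+2}$ and choose $D$ with $(1+1/D)^n\le1+\varepsilon$. As $A/A_1$ is not finitely generated, it surjects onto the group $Z$ of \S\ref{sec:blocks} with these parameters. Let $N_1$ be the kernel of $N\to Z$. By Proposition \ref{prop:noeth} and Lemma \ref{lem:nilp}(i), the ideal $I_N^{r(m+1)^c}$ kills $H_j(N_1)$ for $j\le m$. Proposition \ref{prop:blocks} now shows that the $\varepsilon$-pair $S\subseteq R$ is $m$-null over $N$.
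\end{proof}

\begin{prop}\label{prop:torsion}
An infinite metanilpotent torsion pro-$p$ group $N$ has enough test modules.
\end{prop}

\begin{proof}
An abelian torsion pro-$p$ group has finite exponent, by Baire's theorem. So $N$ has finite exponent and, being soluble, its finitely generated subgroups are finite. Choose $c$ such that $\gamma_c(N)$ is nilpotent, and put $L_i=\gamma_i(N)/\gamma_{i+1}(N)$. The group $N/\gamma_{c+1}(N)$ is a quotient of some $N/D_w(N)$. If $L_c$ is infinite, Proposition \ref{prop:light} therefore applies to $F=\gamma_c(N)$.

Suppose that $L_c$ is finite. By compactness there is an open subgroup $A^\circ\subseteq L_1$ such that the left-normed bracket $[a,x_2,\dots,x_c]\in L_c$ vanishes for all $a\in A^\circ$ and $x_2,\dots,x_c\in L_1$. In the Lie ring $\bigoplus_iL_i$, any bracket of elements of $L_1$ with an entry $a$ is an integral combination of left-normed brackets of the same length starting with $a$. So every bracket of length at least $c$ with an entry in $A^\circ$ vanishes.

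Let $H$ be a finitely generated subgroup of $N$ mapping onto $L_1/A^\circ$. We have just shown that $\gamma_i(N)=\gamma_i(H)\gamma_{i+1}(N)$ for $i\ge c$. As $H$ is finite, it follows that $\gamma_i(N)=\gamma_{i+1}(N)$ for all large $i$, so $N$ is nilpotent. Since $N$ is not finitely generated, $N/D_2(N)$ is infinite. Proposition \ref{prop:light} now applies to $F=N$.
\end{proof}

\section{Applications to finiteness conditions}

We prove the results stated in the introduction.

\subsection{Growth of the Gelfand--Kirillov dimension}

\begin{thm}\label{thm:growth}
Let $G$ be a pro-$p$ group of type $\FP_m$ and $N$ a normal subgroup such that $Q=G/N$ is uniform of dimension $g$. If $N$ has enough test modules, then
\[
0=d(H_0(N))<d(H_1(N))<\cdots<d(H_m(N))\le g .
\]
In particular $m\le g$.
\end{thm}

\begin{proof}
These modules are finitely generated by Lemma \ref{lem:fg}. Let $j<m$ and assume by induction that $d=d(H_j(N))\ge0$. Suppose for a contradiction that $d(H_{j+1}(N))\le d$.

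Let $\varepsilon>0$, and choose an $\varepsilon$-pair $T\subseteq M$ such that $T\to M$ is $m$-null over $N$. There is an open normal subgroup $U$ of $G$ such that $U\cap N$ acts trivially on $M$. Through the isomorphism $NU/U\cong N/(N\cap U)$, the action on $M$ extends to $NU$, and it is still trivial on $T$. For large $n$, the preimage $G_n$ of $Q_n$ is contained in $NU$. The long exact sequence of $N$-homology then gives a surjection of $\Lambda_n$-modules
\[
H_{j+1}(N,M/T)\twoheadrightarrow H_j(N)^{\oplus\dim T}.
\]

All composition factors of the $G_n$-module $M/T$ are trivial. So the module on the left has a filtration by at most $\varepsilon\dim T$ subquotients of $H_{j+1}(N)$. Taking multiplicities over $\Lambda_n$ and dividing by $\dim T$, we obtain
\[
e_d(H_j(N))\le\varepsilon\,e_d(H_{j+1}(N)).
\]
The integer $n$ depends on $\varepsilon$, but by Lemma \ref{lem:restrict} the same inequality holds for the multiplicities over $\Lambda$. Letting $\varepsilon$ tend to $0$ gives $e_d(H_j(N))=0$, contrary to the definition of $d$.
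\end{proof}

If $G/N$ is only assumed to be $p$-adic analytic, we can replace $G$ by the preimage of an open uniform subgroup, since open subgroups inherit the property $\FP_m$. So the conclusion $m\le g$ holds in this generality, as does the last assertion of Lemma \ref{lem:fg}.

\begin{cor}\label{cor:general}
Let $G$ be a pro-$p$ group of type $\FP_{g+1}$ and $N$ a normal subgroup such that $G/N$ is $p$-adic analytic of dimension $g$. Then every nilpotent normal subgroup of $N$ has finite image in every $N/D_w(N)$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:growth} with Proposition \ref{prop:light}.
\end{proof}

\subsection{Finite generation and finite rank}

\begin{thm}\label{thm:main}
Let $G$ be a pro-$p$ group and $N$ a normal subgroup such that $G/N$ is $p$-adic analytic of dimension $g$. Assume that $N$ satisfies condition \textup{(i)} or \textup{(ii)} of Theorem \ref{intro:main}. If $G$ is of type $\FP_{g+1}$, then $N$ is finitely generated. If $G$ is of type $\FP_\infty$, then $G$ has finite rank.
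\end{thm}

\begin{proof}
Let $G$ be of type $\FP_{g+1}$. The torsion subgroup of $N/N'$ has finite exponent by Lemma \ref{lem:fg}. If $N$ were not finitely generated, it would have enough test modules by Proposition \ref{prop:metab} or Proposition \ref{prop:torsion}. This contradicts Theorem \ref{thm:growth}.

Now let $G$ be of type $\FP_\infty$. In case (ii) the finitely generated group $N$ is finite, and we are done. In case (i) the group $N/N'$ has finite rank, and hence so does $G/N'$. The subgroup $N'$ is nilpotent, so it satisfies (i) as well. By the first assertion it is finitely generated. A finitely generated nilpotent pro-$p$ group has finite rank, and finite rank is preserved by extensions.
\end{proof}

\begin{cor}\label{cor:three}
A soluble pro-$p$ group $G$ of type $\FP_\infty$ and derived length at most three has finite rank.
\end{cor}

\begin{proof}
The group $G'$ is metabelian, and $G/G'$ is finitely generated and abelian. Apply Theorem \ref{thm:main} with $N=G'$.
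\end{proof}

\begin{rem}\label{rem:sharp}
The following example, of the kind classified in \cite{Koc}, shows that type $\FP_g$ does not suffice. Let $1\le g<p$ and $N=\F\bb x$. Let the $s$-th generator of $Q=\Zp^g$ act on $N$ as multiplication by $1+x^s$.

For $i\le g$, the $Q$-coinvariants of $N^{\ctens i}=\F\bb{x_1,\dots,x_i}$ form the quotient by $g$ power series whose leading terms are the first $g$ power sums. By Newton's identities this quotient is finite. So $N^{\ctens i}$ is finitely generated over $\F\bb Q$ for $i\le g$, and hence so is $H_j(N)$ for $j\le g$. Thus $N\rtimes Q$ is of type $\FP_g$, although $N$ is not finitely generated.
\end{rem}

\subsection{Arbitrary derived length}

We first prove a vanishing result. It does not depend on (CC), and it allows torsion.

\begin{prop}\label{prop:vanish}
Let $G$ be a pro-$p$ group of type $\FP_\infty$ with an abelian normal subgroup $B$ of infinite rank. Then $H^j(G,\F\bb G)=0$ for all $j\ge0$.
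\end{prop}

\begin{proof}
For a finite set $X$, write $C(X)$ for the space of functions $X\to\F$. As $G$ is of type $\FP_\infty$, the group $H^j(G,\F\bb G)$ is the inverse limit of the finite groups $H^j(G,\F[G/U])$, where $U$ runs through the open normal subgroups. Its Pontryagin dual is therefore $\varinjlim_UH_j(G,C(G/U))$. By Lemma \ref{lem:compose}(i), it suffices to find, for all $m$ and $U$, an open normal subgroup $U_1\subseteq U$ of $G$ such that $C(G/U)\to C(G/U_1)$ is $m$-null over $B$.

Put $F=B\cap U$. This group is not finitely generated, so it surjects onto the group $Z$ of \S\ref{sec:blocks} with $D=1$ and $n=(m+1)^2$. Since $F$ is abelian, Proposition \ref{prop:blocks} applies with $r=1$ and $Y=\F$. Thus $\F=S\to R$ is $m$-null over $F$. Each $Z_i$ is cyclic of order $p$, so $R$ embeds in $C(Z)$, with $S$ going to the constants. Hence the inclusion of the constants $\F\to C(Z)$ is $m$-null over $F$.

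Choose $U_1\subseteq U$ such that $B\cap U_1$ lies in the kernel of $F\to Z$. Decompose $G/U$ into $B$-orbits. As a map of $B$-modules, $C(G/U)\to C(G/U_1)$ is then a direct sum of maps induced from the $F$-linear inclusions $\F\to C(X)$, where $X$ is a fibre of $G/U_1\to G/U$. The group $F/(B\cap U_1)$ acts freely on $X$, so there is an $F$-equivariant map $X\to Z$. Therefore $\F\to C(X)$ factors through $\F\to C(Z)$, and we conclude by Shapiro's lemma.
\end{proof}

\begin{thm}\label{thm:all}
Granting \textup{(CC)}, every soluble pro-$p$ group $G$ of type $\FP_\infty$ has finite rank.
\end{thm}

\begin{proof}
We use induction on the derived length. Let $B$ be the last nontrivial term of the derived series of $G$. By (CC) and Proposition \ref{prop:vanish}, the group $B$ has finite rank. In particular every $H_b(B)$ is finite.

We claim that $H_j(G/B)$ is finite for all $j$, and argue by induction on $j$. In the spectral sequence of $B\to G\to G/B$, the term $E^\infty_{j,0}$ is finite. The differentials leaving the position $(j,0)$ take values in subquotients of the groups $H_a(G/B,H_b(B))$ with $a<j$. These groups are finite by the induction hypothesis and d\'evissage, which proves the claim.

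So $G/B$ is of type $\FP_\infty$ and has smaller derived length. It has finite rank by induction, and hence so does $G$.
\end{proof}

\end{document}
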